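\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\M}[1]{\overline{M}_{0,#1}}
\newcommand{\Mg}{\overline{M}_g}
\newcommand{\Hs}{H_{n,k}}
\newcommand{\floor}{\lfloor n/2\rfloor}

\begin{document}

\title{On Fulton's Conjecture for the Log Canonical Models of the Moduli Space of Stable Pointed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine the asymptotic range of $\alpha$ in which Fulton's conjecture holds for symmetric divisors on the log canonical model of $\M{n}$ with respect to $K+\alpha D$. Let $N$ be the largest integer for which the full conjecture holds on $\M{N}$; in characteristic zero it is known that $8\le N<\infty$. The symmetric conjecture holds on the model for $\alpha\le 2N/n$, and it fails for $\alpha\ge(2N+\epsilon)/n$ once $n$ is large. In particular we obtain the symmetric nef cone for all $n$ and all $\alpha\le16/n$, and we prove Simpson's Weak Fulton conjecture.

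\section{Introduction}

Fulton's conjecture predicts that a divisor on $\M{n}$ is nef if it has nonnegative degree on the one-dimensional boundary strata. Its case of $\mathfrak S_n$-invariant, or \emph{symmetric}, divisors controls the ample cone of $\Mg$ for $g=n$ [GKM]. The full conjecture is known for $n\le8$ [KeM, FM], and the symmetric one for $n\le44$ [Gi, Fe2, FM]. Fedorchuk and Mellit showed that the two conjectures, taken for all $n$ at once, are equivalent [FM]. Alexeev has now disproved them [Al]. This leaves the question of which part of the conjectural cone really is nef.

Simpson's paper [Si] provides a scale on which to ask this question. He identified the log canonical models $\M{n}(\alpha)$ with Hassett's spaces of weighted stable curves. His proof assumed the symmetric conjecture, and unconditional proofs were given in [AS, FS]. As $\alpha$ decreases, the symmetric nef cones of the models form a descending chain of faces of the symmetric nef cone of $\M{n}$. Simpson's Weak Fulton conjecture says that Fulton's prediction is right for the last of these faces, roughly those with $\alpha\le6/n$.

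We locate the point of the chain at which the prediction stops being right. \emph{For each real $w>3$, the symmetric conjecture holds on all Hassett spaces with weights $(1/k,\dots,1/k)$ and total weight at most $w$ if and only if the full conjecture holds on $\M{\lceil w\rceil}$.} Thus a single case of the full conjecture settles infinitely many cones of unbounded dimension. The case of three points, which is vacuous, already gives Simpson's conjecture. The case of eight points gives, for every $g$, a face of the nef cone of $\Mg$ whose dimension is asymptotically three quarters of the Picard number. We do not determine the integer $N$, and we do not treat non-symmetric divisors on Hassett spaces, for which see [Ri].

Sections 2 and 3 translate symmetric divisors on the models into concave functions of one variable. Section 4 states the main theorem and proves its positive half, by moving weight between marked points. Section 5 collects the unconditional consequences. Section 6 proves the negative half, by realizing every F-nef divisor on $\M{m+1}$ with total weight arbitrarily close to $m$.

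\section{Preliminaries}

The ground field is algebraically closed, of any characteristic unless stated otherwise. Divisor classes have real coefficients. We encode them by functions, following [GKM, Fe1].

Let $[m]=\{1,\dots,m\}$. For a splitting $[m]=S\sqcup S^c$ let $\Delta_S=\Delta_{S^c}$ be the boundary divisor of $\M{m}$, with the convention $\Delta_{\{i\}}=-\psi_i$. For $i\neq j$ we have
\begin{equation}\label{rel}
\sum_{S:\ i\in S,\ j\notin S}\Delta_S=0 .
\end{equation}
Every class has the form $D_f=\sum f(S)\Delta_S$, summed over unordered splittings, where $f(S)=f(S^c)$ and $f(\emptyset)=0$. The one-dimensional strata, or \emph{vital curves}, span the space of curve classes [Ke]. Each determines a partition $[m]=S_1\sqcup\dots\sqcup S_4$, and the degree of $D_f$ on it is
\begin{equation}\label{deg}
f(S_1\cup S_2)+f(S_1\cup S_3)+f(S_1\cup S_4)-\sum_{r=1}^4f(S_r).
\end{equation}
This expression vanishes if some $S_r$ is empty. A class is \emph{F-nef} if all these degrees are nonnegative. Pullback by a forgetful map replaces $f$ by the function $S\mapsto f(S\cap[m])$. Hence Fulton's conjecture for $\M{m}$ implies the conjecture for fewer points.

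\begin{definition}
A \emph{profile} is a function $\varphi$ on $\{0,1,\dots,w\}$, or a continuous piecewise linear function on a real interval $[0,w]$, such that $\varphi(0)=0$ and $\varphi(w-x)=\varphi(x)$. A \emph{weight vector} is a tuple $a=(a_1,\dots,a_m)$ of elements of the domain with sum $w$. We put $a_S=\sum_{i\in S}a_i$ and
$$D_\varphi(a)=\sum\varphi(a_S)\Delta_S\quad\text{on }\M{m}.$$
For a weight vector $x$ of length four we put
$$F_\varphi(x)=\varphi(x_1+x_2)+\varphi(x_1+x_3)+\varphi(x_1+x_4)-\sum_{r=1}^4\varphi(x_r),$$
which is symmetric in the $x_r$. We call $\varphi$ \emph{F-nef} if $F_\varphi\ge0$.
\end{definition}

If $\varphi$ is F-nef then so is every $D_\varphi(a)$. The class $D_\varphi(a)$ is pulled back by the map forgetting the points of weight zero, and it vanishes if at most three weights are nonzero.

The symmetric classes on $\M{n}$ are the classes $D_\varphi=D_\varphi(1,\dots,1)$. The profile $j(n-j)$ gives the zero class by \eqref{rel}. A closed stratum of $\M{n}$ is a product $\prod_v\M{m_v}$ over the vertices of a tree. The restriction of $D_\varphi$ to it is the sum of the pullbacks of the classes $D_\varphi(a^v)$, where $a^v$ lists the numbers of marked points on the branches at $v$. An irreducible curve meets the interior of the smallest closed stratum containing it. We conclude:

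\begin{lemma}\label{strata}
If $D_\varphi$ is nef then so is every $D_\varphi(a)$. Conversely, $D_\varphi$ is nef if $D_\varphi(a)\cdot C\ge0$ for all $m$, all weight vectors $a$ of length $m$, and all irreducible curves $C\subset\M{m}$ meeting $M_{0,m}$.
\end{lemma}

If $\varphi$ is linear on $[0,t]$ and $x_1+x_2\le t$, then
\begin{equation}\label{conc}
F_\varphi(x)=\varphi(x_3+x_1)+\varphi(x_3+x_2)-\varphi(x_3)-\varphi(x_3+x_1+x_2).
\end{equation}
So every F-nef profile on a real interval is concave. The same holds for an F-nef profile on $\{0,\dots,n\}$ with $\varphi(2)=2\varphi(1)$.

\section{Weighted Stable Curves}

Let $D_j$ be the sum of the boundary divisors $\Delta_S$ with $|S|=j$, and let $D$ be the whole boundary. For $1\le k<n/2$ let $\Hs$ be the moduli space of stable rational curves with $n$ points of weight $1/k$ [Ha]. It is smooth and projective, and $H_{n,1}=H_{n,2}=\M{n}$. The reduction map $\rho:\M{n}\to\Hs$ is birational with exceptional divisors $D_3,\dots,D_k$. It contracts the vital curves of type $(1,1,j,n-j-2)$ for $1\le j\le k-2$.

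\begin{theorem}[{[Si, AS, FS]}]\label{models}
If $1\le k<n/2$ and $\frac2{k+2}<\alpha\le\frac2{k+1}$, then the log canonical model $\M{n}(\alpha)$ for $K+\alpha D$ is $\Hs$. If $\frac2{n-1}<\alpha\le\frac2{\floor+1}$, it is $(\mathbb P^1)^n/\!/SL_2$.
\end{theorem}

We say that the \emph{symmetric conjecture holds} on such a model if every symmetric class whose pullback to $\M{n}$ is F-nef is itself nef. This is trivial for the GIT quotient, whose symmetric classes are the multiples of an ample class. From now on $2\le k<n/2$.

\begin{lemma}\label{dict}
The pullbacks of the symmetric classes on $\Hs$ are exactly the classes $D_\varphi$ with $\varphi$ linear on $\{0,\dots,k\}$.
\end{lemma}

\begin{proof}
Write a pullback as $D_\varphi$, and add a multiple of $j(n-j)$ to arrange that $\varphi(2)=2\varphi(1)$. By \eqref{conc}, vanishing on the contracted curves above says that $\varphi$ is linear on $\{0,\dots,k\}$.

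Conversely, let $\varphi$ be linear there. Then $D_\varphi-\rho^*\rho_*D_\varphi=\sum_{j=3}^ke_jD_j$ has degree zero on those curves. So $e_{j+2}=2e_{j+1}-e_j$ for $1\le j\le k-2$, where $e_1=e_2=0$. Hence all $e_j$ vanish.
\end{proof}

\section{F-divisors}

\begin{theorem}[Main Theorem]\label{main}
Let $m\ge3$.
\begin{enumerate}
\item Suppose that Fulton's conjecture holds on $\M{m}$. Then the symmetric conjecture holds on $\Hs$ whenever $n\le mk+\binom m2$.
\item Suppose that Fulton's conjecture fails on $\M{m+1}$. Then for each real $w>m$ there is an $n_0$ such that the symmetric conjecture fails on $\Hs$ whenever $n\ge n_0$ and $n\ge wk$.
\end{enumerate}
\end{theorem}

The equivalence in the introduction follows by taking $m=\lceil w\rceil$ in the first part and $m=\lceil w\rceil-1$ in the second.

We prove the first part here, using two ways of changing a weight vector. Move (i) below is in the spirit of the averaging of GIT weights in [AS], but it applies to every concave profile. Move (ii) is a form of Fedorchuk's reduction to partitions with distinct parts [Fe2].

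\begin{lemma}\label{moves}
Let $\varphi$ be a concave profile on $\{0,\dots,n\}$, linear on $\{0,\dots,k\}$, and let $a$ be a weight vector. In each of the following cases
$$D_\varphi(a)-\tfrac12D_\varphi(a^+)-\tfrac12D_\varphi(a^-)$$
is an effective sum of boundary divisors.
\begin{enumerate}
\item[(i)] $0<a_1,a_2<k$, and $a^\pm=(a_1\pm1,a_2\mp1,a_3,\dots,a_m)$.
\item[(ii)] $\varphi$ is F-nef, $a_1=a_2=b$, and $a^\pm=(b\pm b,b\mp b,a_3,\dots,a_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the splittings with $1\in S$ and $2\notin S$ contribute. In case (i) the coefficient of $\Delta_S$ is
$$\varphi(a_S)-\tfrac12\varphi(a_S+1)-\tfrac12\varphi(a_S-1)\ge0.$$
It vanishes for $S=\{1\}$ and for $S^c=\{2\}$, because $\varphi$ is linear on $\{0,\dots,k\}$. So no $\psi$ class occurs.

In case (ii) put $x=a_S-b$. The coefficient of $\Delta_S$ is
$$\varphi(x+b)-\tfrac12\varphi(x+2b)-\tfrac12\varphi(x)
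=\tfrac12F_\varphi(b,b,x,n-2b-x)+\bigl(\varphi(b)-\tfrac12\varphi(2b)\bigr).$$
The last bracket does not depend on $S$, so it contributes zero by \eqref{rel}. The remaining term is nonnegative, and it vanishes for $S=\{1\}$ and for $S^c=\{2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\varphi$ be F-nef and linear on $\{0,\dots,k\}$. It is then concave. Fix $q$ and an irreducible curve $C\subset\M{q}$ meeting the interior. By Lemmas \ref{strata} and \ref{dict}, it suffices to show that the minimum of $D_\varphi(a)\cdot C$, over the finitely many weight vectors of length $q$, is nonnegative.

Among the minimizers choose $a$ with $\sum a_i^2$ largest. Suppose that one of the moves applies to two nonzero entries of $a$. Since $C$ has nonnegative degree on each boundary divisor, both $a^+$ and $a^-$ are minimizers. One of them has a larger sum of squares, which is a contradiction.

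So the nonzero entries of $a$ are distinct, and at most one of them is less than $k$. If there were $m+1$ or more of them, we would have
$$n\ge1+k+(k+1)+\dots+(k+m-1)=mk+\tbinom m2+1.$$
Hence $D_\varphi(a)$ is the pullback of an F-nef class on a space with at most $m$ marked points. It is therefore nef.
\end{proof}

\section{Unconditional Results}

Fedorchuk and Mellit proved that every F-nef divisor on $\M{8}$ is an effective sum of boundary divisors ([FM], Theorem 1.3). Together with the case of seven points [KeM], this gives Fulton's conjecture on $\M{8}$.

For $2\le l\le\floor$ put $\varphi_l(x)=\min(x,l,n-x)$ and $p_l=D_{\varphi_l}$. Since $K=\sum\psi_i-2D$, we have
$$p_l=-K+\sum_{j=2}^{\floor}(\min(j,l)-2)D_j.$$
These are the classes called $p_l$ in [Si].

\begin{corollary}\label{cone}
Let $n\le8k+28$. Then the symmetric conjecture holds on $\Hs$. The pullback of its symmetric nef cone consists of the classes $\sum_{l=k}^{\floor}\mu_lp_l$ such that all $\mu_l\ge0$ and
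$$\sum_l\mu_lF_{\varphi_l}(x)\ge0$$
for each partition $n=x_1+x_2+x_3+x_4$ with $x_2,x_3,x_4\ge k$.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main}(1) with $m=8$. The concave profiles that are linear on $\{0,\dots,k\}$ are the nonnegative combinations of the $\varphi_l$ with $l\ge k$. For such a profile $\varphi$, apply the minimizing argument above on $\M{4}$, using only move (i). It shows that $F_\varphi$ attains its minimum at a vector with at most one entry strictly between $0$ and $k$. Since $F_\varphi$ vanishes when an entry is zero, the listed inequalities imply that $\varphi$ is F-nef.
\end{proof}

\begin{corollary}\label{genus}
In characteristic zero, let $E=a\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i$ be a class on $\Mg$. Suppose that $b_i=Ai+Bi^2$ for $1\le i\le k$, where $2\le k<g/2$ and $g\le8k+28$. Then $E$ is nef if and only if it has nonnegative degree on every one-dimensional stratum.
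\end{corollary}

\begin{proof}
By [GKM], Theorem 0.3, a class that is nonnegative on these strata is nef if and only if its pullback to $\M{g}$ is nef, the map being given by attaching $g$ copies of a fixed pointed curve of genus one. This pullback has profile $\varphi(i)=-b_i$ for $1\le i\le g/2$. The profile $\varphi(i)-Bi(g-i)$ defines the same class and is linear on $\{0,\dots,k\}$. Now apply Corollary \ref{cone}.
\end{proof}

The hypothesis on the $b_i$ says that $E$ has degree zero on $k-2$ particular strata. For $k=2$ it is empty, and we recover the range $g\le44$ of [FM].

In the range of Simpson's conjecture we can prove semiampleness as well, with no input from [FM].

\begin{theorem}[Weak Fulton]\label{weak}
The class $p_l$ is semiample for $n/3\le l\le n/2$. For $n/3\le k<n/2$, the pullback of the symmetric nef cone of $\Hs$ is the simplicial cone spanned by $p_k,\dots,p_{\floor}$.
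\end{theorem}

\begin{proof}
Fix a point of $\M{n}$. Let $\mathcal T$ be the collection of sides of the splittings given by the edges and legs of its dual tree. For $S\in\mathcal T$ choose one of the intervals $[0,l]$, $[l,n-l]$, $[n-l,n]$ containing $|S|$. Let $\Pi$ be the polytope of real weight vectors $a$, of length $n$ and sum $n$, such that $a_S$ lies in the chosen interval for each $S\in\mathcal T$.

We claim that a vertex $a$ of $\Pi$ has at most three nonzero entries. Let $A$ be its support. Call $S\cap A$ \emph{critical} if $S\in\mathcal T$ and $a_S=l$. Two members of $\mathcal T$ are nested, or disjoint, or cover $[n]$. As $2l\le n$, it follows that two critical sets are equal or disjoint. Suppose that two elements of $A$ lie in the same critical set, or that neither lies in one. Then we can move a little weight between them in both directions without leaving $\Pi$, which is impossible at a vertex. As $3l\ge n$, there are at most three critical sets, and if there are three then they cover $A$. This proves the claim.

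Write $(1,\dots,1)=\sum_\nu\theta_\nu a^\nu$ as a rational convex combination of vertices. By the claim $D_{\varphi_l}(a^\nu)=0$, so
$$p_l=\sum\Bigl(\varphi_l(|S|)-\sum_\nu\theta_\nu\varphi_l(a^\nu_S)\Bigr)\Delta_S .$$
The coefficients are nonnegative by concavity. They vanish for $S\in\mathcal T$, and in particular for singletons, because $\varphi_l$ is linear on each of the three intervals. So this is an effective $\mathbb Q$-divisor missing the chosen point, and $p_l$ is semiample.

Finally, by Lemma \ref{dict} and \eqref{conc}, the pullback of a symmetric nef class on $\Hs$ is a nonnegative combination of $p_k,\dots,p_{\floor}$. These classes are independent, as their degrees on the curves of type $(1,1,j,n-j-2)$ show.
\end{proof}

\section{The Fulton Cone}

Fix an integer $m\ge3$ and a real number $w$ with $m<w<m+1$. Call a profile on $[0,w]$ \emph{admissible} if it is F-nef and linear on $[0,1]$.

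\begin{theorem}\label{embed}
There is a weight vector $a$ of length $m+1$, with positive entries, such that every F-nef class on $\M{m+1}$ equals $D_\varphi(a)$ for an admissible profile $\varphi$.
\end{theorem}

The idea of obtaining non-symmetric F-nef classes from symmetric ones is due to Fedorchuk and Mellit [FM]. The difficulty here is that $\varphi$ must be linear on $[0,1]$, while $w$ may be arbitrarily close to $m$.

We will build an admissible $\Phi$ with $D_\Phi(a)=0$ for which $F_\Phi$ has very few zeros. A small multiple of the desired class can then be added to $\Phi$. We start with two families of F-nef profiles. The first has equally spaced corners, like the classes of level one conformal blocks [Fa] and of Veronese quotients [GJM].

\begin{lemma}\label{vero}
Let $\frac w{m+1}<t<\frac wm$ and $s=\frac{w-2t}{m-1}$, so that $s<t$. Put $t_j=t+(j-1)s$ for $1\le j\le m$, together with $t_0=0$ and $t_{m+1}=w$. Then
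$$V_t(x)=\sum_{j=1}^m\min(x,t_j)-\frac{mx}2$$
is an F-nef profile. If all $x_r>0$, then $F_{V_t}(x)=0$ if and only if there are indices $j_r$ with $x_r\in[t_{j_r},t_{j_r+1}]$ and $\sum j_r=m$. In that case each sum $x_r+x_q$ with $r\ne q$ lies in the interval of index $j_r+j_q$.
\end{lemma}

\begin{proof}
Since $t_{m+1-j}=w-t_j$, the function $V=V_t$ is a concave profile. Rescale so that $s=1$. Then $t_j=j+\gamma$ for $1\le j\le m$ and $w=m+1+2\gamma$, where $0<\gamma<1$. On the interval of index $j$ we have $V(x)=T(j,x)$, where
$$T(j,x)=(\tfrac m2-j)x+\tfrac12j(j+1)+\gamma j .$$
This polynomial has degree two, vanishes at the origin, and is invariant under $(j,x)\mapsto(m-j,w-x)$. So for all integers $j_r$ with sum $m$,
\begin{equation}\label{quad}
\sum_{r=2}^4T(j_1+j_r,x_1+x_r)=\sum_{r=1}^4T(j_r,x_r).
\end{equation}

Suppose that indices as in the statement exist. Then $x_r+x_q\ge t_{j_r}+t_{j_q}\ge t_{j_r+j_q}$. The same bound for the other two entries gives $x_r+x_q\le t_{j_r+j_q+1}$. So $F_V(x)=0$ by \eqref{quad}.

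It remains to show that $F_V\ge0$ and that its zeros have such indices. Let $Q$ be the convex function that interpolates $z(z-1)/2$ linearly between consecutive integers. Its right derivative is $\lfloor z\rfloor$. For every integer $j$ and every $x\in[\gamma,w-\gamma]$ we have
$$T(j,x)-V(x)=Q(x-\gamma-j).$$
If $z_1+\dots+z_4=1$, then
$$G(z):=\sum_{r=1}^4Q(z_r)-\sum_{r=2}^4Q(z_1+z_r)\ge0 .$$
Indeed, $G$ is concave on the intersection of this hyperplane with any lattice unit cube. The vertices of that intersection are integer points, where $G$ vanishes.

Now let all $x_r>0$. Choose integers $j_r$ with sum $m$ and $j_1=0$, and put $z_r=x_r-\gamma-j_r$. Up to reordering there are three cases.

\medskip\noindent\textbf{Case 1:} $x_1+x_2\le t$. By \eqref{conc}, $F_V(x)\ge0$. Equality forces $[x_3,x_3+x_1+x_2]$ to lie in one interval, say of index $j$. The indices $0,0,j,m-j$ then work.

\medskip\noindent\textbf{Case 2:} all pair sums exceed $t$, and all $x_r\ge\gamma$. Here $\sum z_r=1-2\gamma$, and \eqref{quad} gives
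\begin{align*}
F_V(x)&=\sum_{r=1}^4Q(z_r)-\sum_{r=2}^4Q(z_1+z_r+\gamma)\\
&=G(z_1+\tfrac\gamma2,\dots,z_4+\tfrac\gamma2)-\int_0^{\gamma/2}\sum_{r=1}^4\lfloor z_r+\sigma\rfloor\,d\sigma .
\end{align*}
For $\sigma<\gamma/2$ the integrand is an integer less than $1$. So $F_V(x)\ge0$, and equality forces $\sum\lfloor z_r\rfloor=0$. The indices $j_r+\lfloor z_r\rfloor$ then work.

\medskip\noindent\textbf{Case 3:} all pair sums exceed $t$, and $x_1<\gamma$. The other entries exceed $1$, and
$$F_V(x)=\sum_{r=2}^4\bigl(Q(z_r)-Q(z_r+x_1)\bigr),\qquad z_2+z_3+z_4=1-\gamma-x_1 .$$
By convexity, replacing $z_2$ with $z_2+\gamma$ does not increase this sum. Since $Q(x_1)=0$, the result is $G(x_1,z_2+\gamma,z_3,z_4)\ge0$. If $F_V(x)=0$, then $Q$ is linear on $[z_2,z_2+\gamma+x_1]$, and likewise for $z_3$ and $z_4$. Hence $0=F_V(x)=-x_1\sum_{r\ge2}\lfloor z_r\rfloor$. The index $0$ for $x_1$ and the indices $j_r+\lfloor z_r\rfloor$ for $r\ge2$ then work.
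\end{proof}

The second family consists of Simpson's classes. The next lemma repeats his computation ([Si], Section 6), keeping track of equality.

\begin{lemma}\label{trap}
Let $2\delta<Z<3\delta$ and let $\chi(z)=\min(z,\delta,Z-z)$ on $[0,Z]$. Let $z_1,\dots,z_4$ be positive with sum $Z$, and suppose that all pair sums exceed $Z-2\delta$. Then $F_\chi(z)\ge0$, with equality exactly when some $z_r\ge Z-\delta$.
\end{lemma}

\begin{proof}
Order the entries increasingly. If $z_4\ge Z-\delta$, then $F_\chi(z)=0$ by linearity on $[0,\delta]$. Suppose that $z_4<Z-\delta$. If $z_1+z_2\ge\delta$, then $F_\chi(z)\ge3\delta-Z>0$. Otherwise, note that $z_3<\delta$ because $z_3+z_4<2\delta$. Thus
$$F_\chi(z)=\bigl[\min(z_1+z_3,\delta)-z_3\bigr]+\bigl[\min(z_1+z_4,z_2+z_3,\delta)-\min(z_4,\delta)\bigr].$$
The first bracket is positive. The second is nonnegative unless $z_2+z_3<\min(z_4,\delta)$, and in that case $F_\chi(z)=Z-z_4-\min(z_4,\delta)>0$.
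\end{proof}

We now choose the weights. Let $s=\frac{w-2}{m-1}<1$, and pick $b$ with $1<b<w/m$ and $b-1<1-s$. Put
$$\delta_0=w-mb,\qquad\delta_i=\frac{\delta_{i-1}}{2m-1},\qquad d_i=\delta_{i-1}-\delta_i\qquad(1\le i\le m),$$
$$a=(b+d_1,\dots,b+d_m,\delta_m).$$

A \emph{label of level $i$}, for $0\le i\le m$, is one of the following: a pair $\lambda=(j,J)$ with $1\le j\le m-1$ and $J\subset[i]$, which we call \emph{inner}; the pair $\mathbf0=(0,\emptyset)$; or the pair $\mathbf1=(m,[i])$. Labels are added by identifying $J$ with its indicator vector. Put
$$c_\lambda=jb+\sum_{l\in J}d_l,\qquad W_\lambda=[c_\lambda,c_\lambda+\delta_i].$$
Then $c_{\mathbf1}+\delta_i=w$. For $S\subset[m+1]$, the sum $a_S$ lies in $W_\lambda$ for $\lambda=(|S\cap[m]|,S\cap[i])$.

\begin{definition}
A \emph{frame of level $i$} is an admissible profile $\Phi$ with $D_\Phi(a)=0$, together with closed intervals $I_\lambda\supset W_\lambda$ indexed by the labels of level $i$, subject to two conditions.
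\begin{enumerate}
\item[(A)] $I_{\mathbf0}=[0,1]$ and $I_{\mathbf1-\lambda}=w-I_\lambda$. The intervals are disjoint, except that one mirror pair may share the endpoint $w/2$. The function $\Phi$ has a corner at each of their endpoints other than $0$ and $w$.
\item[(B)] Call a zero $x$ of $F_\Phi$ \emph{essential} if its entries are positive and its pair sums exceed $1$. For each essential zero there are labels $\lambda_r=(j_r,J_r)$ with sum $\mathbf1$ such that $x_r\in I_{\lambda_r}$, and $x_r+x_q\in I_{\lambda_r+\lambda_q}$ for $r\ne q$.
\end{enumerate}
The frame is \emph{narrow} if $I_\lambda=W_\lambda$ for every inner label.
\end{definition}

For $x\in I_\lambda$ we call $y=x-c_\lambda$ the \emph{offset} of $x$. The offsets of an essential zero have sum $\delta_i$. At most one of its four labels is $\mathbf0$. The other labels, and all sums of two labels, are inner.

\begin{lemma}\label{start}
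There is a frame of level $0$.
\end{lemma}

\begin{proof}
Take $\Phi=V_1+V_b$. Let $t_j$ and $t_j'$ be the points of Lemma \ref{vero} for $t=1$ and $t=b$. For the label $(j,\emptyset)$ take the interval $[t_j,t_{j+1}]\cap[t_j',t_{j+1}']$. It contains $[jb,jb+\delta_0]$, by the inequalities $t_j,t_j'\le jb$ and symmetry. For $1\le j\le m$ we have
$$t_j'-t_j=(b-1)\Bigl(1-\frac{2(j-1)}{m-1}\Bigr),$$
which vanishes only when $t_j=w/2$. This gives (A). By Lemma \ref{vero}, $D_\Phi(a)$ has degree zero on all vital curves, so it is zero.

An essential zero has indices $j_r$ for $V_1$ and $j_r'$ for $V_b$, each with sum $m$. At least three of the $j_r$ are positive, so $\sum t_{j_r}\ge3+(m-3)s$. For $j_r\ge1$ this gives
$$x_r\le t_{j_r}+2s-1=t_{j_r+1}-(1-s)<t'_{j_r+1}.$$
For $j_r=0$ we have $x_r\le1<t_1'$. Hence $j_r'\le j_r$ for all $r$. The sums agree, so $j_r'=j_r$, and (B) follows from Lemma \ref{vero}.
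\end{proof}

A \emph{correction} of a frame is a profile $p$ that is linear on $I_{\mathbf0}$, concave on each $I_\lambda$, and linear on each gap between these intervals. To define one, it suffices to prescribe it symmetrically on the $I_\lambda$.

\begin{lemma}\label{perturb}
Let $p$ be a correction with $F_p\ge0$ at every essential zero of $F_\Phi$. For small $\epsilon>0$ the profile $\Phi+\epsilon p$ is admissible, and the zeros of $F_{\Phi+\epsilon p}$ are the common zeros of $F_\Phi$ and $F_p$.
\end{lemma}

\begin{proof}
First we check that $F_p\ge0$ at the other zeros of $F_\Phi$. If an entry vanishes then $F_p=0$. If the entries are positive and $x_1+x_2\le1$, then by \eqref{conc} the concave function $\Phi$ is linear on $[x_3,x_3+x_1+x_2]$. By (A) this segment lies in one interval or in the closure of one gap. So $p$ is concave on it, and $F_p(x)\ge0$ by \eqref{conc}.

Now triangulate the simplex of weight vectors so that $F_\Phi$ and $F_p$ are linear on each cell. Choose $\epsilon$ so small that $F_\Phi+\epsilon F_p>0$ at each vertex where $F_\Phi>0$. Both assertions follow.
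\end{proof}

\begin{lemma}\label{narrow}
If there is a frame of level $i$, then there is a narrow frame of level $i$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_i$ and $y^-=\max(-y,0)$. Let $p=0$ on $I_{\mathbf0}$ and $I_{\mathbf1}$. On the interval with inner label $\lambda=(j,J)$ put
$$p(c_\lambda+y)=-4^{-j}y^--4^{-(m-j)}(\delta-y)^- .$$
This is a correction. It vanishes on every $W_\lambda$, so $D_p(a)=0$.

Let $x$ be an essential zero with offsets $y_r$. If all four labels are inner, then
$$F_p(x)\ge\sum_r4^{-j_r}y_r^--\sum_{r<q}4^{-j_r-j_q}(y_r+y_q)^-\ge\frac14\sum_r4^{-j_r}y_r^- .$$
Here we used $(y_r+y_q)^-\le y_r^-+y_q^-$ and $j_q\ge1$.

Suppose instead that $\lambda_1=\mathbf0$, so that $y_1=x_1>0$. The function $h(y)=\min(y_1,y^-)$ is subadditive. With $r$ and $q$ running over $2,3,4$, we get
\begin{align*}
F_p(x)&=\sum_r\bigl(p(x_r+x_1)-p(x_r)\bigr)\\
&=\sum_r4^{-j_r}h(y_r)-\sum_{r<q}4^{-j_r-j_q}h(y_r+y_q)\ \ge\ \frac12\sum_r4^{-j_r}h(y_r).
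\end{align*}

In both cases $F_p(x)\ge0$, and equality forces all $y_r\ge0$. The offsets of the entries and of the pair sums then lie in $[0,\delta]$. By Lemma \ref{perturb} we may replace $\Phi$ with $\Phi+\epsilon p$, and each inner $I_\lambda$ with $W_\lambda$. For small $\epsilon$ the old corners persist and $p$ supplies corners at the new endpoints, so (A) still holds.
\end{proof}

\begin{lemma}\label{split}
If there is a narrow frame of level $i<m$, then there is a frame of level $i+1$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_i$ and $\eta=\delta_{i+1}$, so that $\delta=(2m-1)\eta$. Put $Z=\delta+2m\eta=2\delta+\eta$, and let $\chi$ be as in Lemma \ref{trap}. To a point with label $(j,J)$ and offset $y$ attach the number
$$z=y+2j\eta .$$
Define a correction by $p=\chi(z)$ on the inner intervals, $p(x)=x$ on $I_{\mathbf0}$, and $p(x)=w-x$ on $I_{\mathbf1}$. The formula $p=\chi(z)$ then holds on $W_{\mathbf0}$ and $W_{\mathbf1}$ as well.

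At an essential zero all offsets lie in $[0,\delta]$. The numbers $z_r$ are positive with sum $Z$, and their pair sums are at least $2\eta>Z-2\delta$. By Lemma \ref{trap}, $F_p(x)=F_\chi(z)\ge0$, with equality only if some $z_r\ge Z-\delta$. So Lemma \ref{perturb} applies.

The entry $a_{i+1}$ has $z=d_{i+1}+2\eta=Z-\delta$. Hence $S\mapsto p(a_S)$ is additive on the subsets not containing $i+1$, and $D_p(a)=0$ by \eqref{rel}.

Now replace the interval with inner label $(j,J)$ by two disjoint pieces.
\begin{itemize}
\item The piece $z\le\delta$, that is $0\le y\le\delta-2j\eta$, keeps the label $(j,J)$. It contains the offsets in $[0,\eta]$, since $j\le m-1$.
\item The piece $z\ge Z-\delta$, that is $\delta-(2j-1)\eta\le y\le\delta$, gets the label $(j,J\cup\{i+1\})$. It contains the offsets in $[d_{i+1},d_{i+1}+\eta]$, since $j\ge1$.
\end{itemize}
Keep $I_{\mathbf0}$ and $I_{\mathbf1}$ as they are. The new intervals contain the $W_\lambda$ of level $i+1$, and they satisfy (A) for $\Phi+\epsilon p$.

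At an essential zero of $F_{\Phi+\epsilon p}$, one entry has $z_r\ge Z-\delta$, and its label is inner. The pair sums containing this entry also have $z\ge Z-\delta$. All other entries and pair sums have $z\le\delta$. This is condition (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Lemmas \ref{start}, \ref{narrow} and \ref{split} give a narrow frame $\Phi$ of level $m$. Let $D_f$ be F-nef on $\M{m+1}$, and write $u=\delta_m$. On the interval with label $\lambda=(j,J)$, inner or not, put
$$p(c_\lambda+y)=\Bigl(1-\frac yu\Bigr)f(J)+\frac yu\,f(J\cup\{m+1\}).$$
This is a correction, and $p(a_S)=f(S)$ for all $S$.

At an essential zero, the offsets are nonnegative with sum $u$, and $[m]$ is the disjoint union of $J_1,\dots,J_4$. Therefore
$$F_p(x)=\sum_{r=1}^4\frac{y_r}u\,e_r,$$
where $e_r$ is the value of \eqref{deg} on the partition obtained by adding $m+1$ to $J_r$. Each $e_r$ is nonnegative. By Lemma \ref{perturb}, $\varphi=\epsilon^{-1}\Phi+p$ is admissible for small $\epsilon>0$, and $D_\varphi(a)=D_f$.
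\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Decreasing $w$ only strengthens the claim, so we may assume $w<m+1$. By Theorem \ref{embed} there is an admissible $\varphi$ such that $D_\varphi(a)$ has negative degree on some curve. By continuity, the same holds for every weight vector near $a$. If $n$ is large, one of these vectors has all its entries in $\frac wn\mathbb Z$.

The profile $j\mapsto\varphi(jw/n)$ on $\{0,\dots,n\}$ is F-nef, and its class is not nef by Lemma \ref{strata}. It is linear on $\{0,\dots,k\}$ whenever $n\ge wk$. Lemma \ref{dict} finishes the proof.
\end{proof}

In characteristic zero Fulton's conjecture fails on some $\M{n}$ [Al]. So there is a largest $N$ for which it holds on $\M{N}$, and $N\ge8$.

\begin{corollary}
In characteristic zero, the symmetric conjecture holds on $\M{n}(\alpha)$ whenever $\alpha\le2N/n$. For each $\epsilon>0$ and all large $n$, it fails whenever $(2N+\epsilon)/n\le\alpha\le1$.
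\end{corollary}

\begin{proof}
Define $k$ by $\frac2{k+2}<\alpha\le\frac2{k+1}$. Suppose that $\alpha\le2N/n$. We may assume that the model is $\Hs$, as the GIT quotient is trivial. Then $n<N(k+2)\le Nk+\binom N2$, and Theorem \ref{main}(1) applies. If $\alpha\ge(2N+\epsilon)/n$, then $n\ge(N+\epsilon/2)(k+1)$, and Theorem \ref{main}(2) applies with $m=N$. In both cases we replace $k=1$ by $k=2$.
\end{proof}

\begin{remark}
The same threshold governs $\Mg$. The proof of Corollary \ref{genus} works for $g\le Nk+\binom N2$. Conversely, fix $w>N$, let $g$ be large with $g\ge wk$, and take the non-nef profile $\varphi$ on $\{0,\dots,g\}$ constructed above. Put $b_i=Li(g-i)-\varphi(i)$ for $1\le i\le g-1$. By [GKM], Theorem 2.1, the inequalities imposed by the one-dimensional strata of $\Mg$, other than $F_\varphi\ge0$, are
$$a-12b_0+b_1\ge0,\qquad 2b_0\ge b_i\ge0,\qquad b_i+b_j\ge b_{i+j}.$$
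They hold if we choose $L$, then $b_0$, then $a$ large. The resulting class has $b_i=Ai+Bi^2$ for $1\le i\le k$ and is nonnegative on all these strata, but it is not nef.
\end{remark}

\section{References}

\noindent[Al] V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\medskip\noindent[AS] V. Alexeev, D. Swinarski, \emph{Nef divisors on $\M{n}$ from GIT}, arXiv:0812.0778.

\medskip\noindent[Fa] N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. 564 (2012), 145--176.

\medskip\noindent[Fe1] M. Fedorchuk, \emph{Semiampleness criteria for divisors on $\M{n}$ and on $\Mg$}, arXiv:1407.7839.

\medskip\noindent[Fe2] M. Fedorchuk, \emph{Symmetric F-conjecture for $g\le35$}, arXiv:2007.13457.

\medskip\noindent[FM] M. Fedorchuk, A. Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\medskip\noindent[FS] M. Fedorchuk, D. I. Smyth, \emph{Ample divisors on moduli spaces of pointed rational curves}, J. Algebraic Geom. 20 (2011), 599--629.

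\medskip\noindent[GJM] N. Giansiracusa, D. Jensen, H.-B. Moon, \emph{GIT compactifications of $M_{0,n}$ and flips}, Adv. Math. 248 (2013), 242--278.

\medskip\noindent[Gi] A. Gibney, \emph{Numerical criteria for divisors on $\Mg$ to be ample}, Compos. Math. 145 (2009), 1227--1248.

\medskip\noindent[GKM] A. Gibney, S. Keel, I. Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. 15 (2002), 273--294.

\medskip\noindent[Ha] B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003), 316--352.

\medskip\noindent[Ke] S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\medskip\noindent[KeM] S. Keel, J. McKernan, \emph{Contractible extremal rays on $\M{n}$}, Handbook of Moduli, Vol. II, Int. Press, 2013, 115--130.

\medskip\noindent[Ri] D. Ricci, \emph{The Mori cone of certain Hassett spaces}, arXiv:2606.22012.

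\medskip\noindent[Si] M. Simpson, \emph{On log canonical models of the moduli space of stable pointed curves}, arXiv:0709.4037.

\end{document}
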